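\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Stau}{S^{\tau}}
\newcommand{\Ltau}{L^{\tau}}
\DeclareMathOperator{\HH}{H}
\newcommand{\tH}{\widetilde{\HH}}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
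\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Pairs of associated K3 surfaces]{Pairs of K3 surfaces associated to a cubic fourfold:\\ twisted partners and isomorphic Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When $6\mid d$, the K3 surfaces associated to a special cubic fourfold of discriminant $d$ form pairs $S,\Stau$, and Brakkee identified $\Stau$ with a moduli space of rank three sheaves on $S$. We extend this description to associated twisted K3 surfaces of every degree and order. For untwisted $S$ of Picard number one, we show that $\hilb^n(S)\cong\hilb^n(\Stau)$ holds for $n=(d+12)/18$ and for no larger $n$. We also classify the isomorphic Hilbert schemes of $n>\sqrt{2d}$ points on arbitrary K3 surfaces of Picard number one and degree $d$. The constant in this range is optimal.
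\end{abstract}

\maketitle

Call an even number $d>6$ \emph{admissible} if it is not divisible by $4$, by $9$, or by an odd prime congruent to $2$ modulo $3$. For such $d$, Hassett \cite{Ha} defined a rational map $\mM_d\dashrightarrow\mC_d$ from polarized K3 surfaces of degree $d$ to special cubic fourfolds of discriminant $d$. If $6\mid d$, it has a covering involution $\tau\colon(S,L)\mapsto(\Stau,\Ltau)$. Brakkee \cite{B1} proved two theorems about $\tau$. The first says that $\Stau$ is the moduli space $M_S(3,L,d/6)$. The second says that, for $\rho(S)=1$, the fourfolds $\hilb^2(S)$ and $\hilb^2(\Stau)$ are isomorphic as soon as they are birational, and that this happens exactly when $3p^2-(d/6)q^2=-1$ is solvable. We extend the first theorem to twisted K3 surfaces, and study the isomorphism problem of the second for any number of points.

\medskip
In \cite{B2}, Hassett's map is generalized to twisted K3 surfaces $(S,L,\alpha)$ of degree $e$ and order $\ell$, which are associated to cubics of discriminant $d=e\ell^2$. There is again an involution $\tau$ when $6\mid d$. The last subsection of \cite{B2} shows that it relates twisted Fourier--Mukai partners, by an existence argument for isometries. The following theorem identifies the partner.

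\begin{maintheorem}[see Thm.~\ref{twisted}, Prop.~\ref{twocases}]\label{main1}
Let $(S,L,\alpha)$ have degree $e$ and order $\ell$ with $6\mid e\ell^2$, and let it be associated to a cubic fourfold $X$. Choose $\xi\in\ker\alpha$ whose image in $\HH^4(X,\Z)$ is congruent modulo $3$ to the square of the hyperplane class. Then $\Stau$ is the moduli space of stable twisted sheaves on $S$ with B-field $\xi/3$ and Mukai vector $(3,\xi,\xi^2/6)$.

If $3\mid e$, the twist is trivial and $\Stau\cong M_S(3,L,e/6)$. If $3\nmid e$, the twist is $\pm\ell/3$ times the Brauer class of $\alpha$.
\end{maintheorem}

We determine $\Ltau$ and $\alpha^\tau$ as well. The case $\ell=1$ is \cite[Thm.~1]{B1}. The case $3\nmid e$, which starts at $d=18$, behaves differently: the surfaces $S$ and $\Stau$ themselves are then in general not derived equivalent.

\medskip
Our second result shows that an untwisted pair always has isomorphic Hilbert schemes for a suitable number of points, with no further condition on $d$.

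\begin{maintheorem}[see Sec.~\ref{pair}]\label{main2}
Let $d$ be admissible with $6\mid d$, and let $(S,L)\in\mM_d$ have $\rho(S)=1$.
\begin{enumerate}
\item We have $\hilb^n(S)\cong\hilb^n(\Stau)$ for $n=(d+12)/18$, and for no larger $n$.
\item For $n>\sqrt{2d}$, we have $\hilb^n(S)\cong\hilb^n(\Stau)$ if and only if $d=18(n-1)p^2+6$ for some integer $p$.
\item We have $\hilb^3(S)\cong\hilb^3(\Stau)$ if and only if $6p^2-(d/6)q^2=-1$ has an integral solution.
\end{enumerate}
For every $c<2$, statement \textup{(ii)} with $\sqrt{cd}$ in place of $\sqrt{2d}$ fails for infinitely many $d$.
\end{maintheorem}

All these isomorphisms persist on an explicit dense open subset of $\mM_d$ (Proposition~\ref{open}). For $4\le n\le\sqrt{2d}$ we do not obtain a closed formula, only a necessary and sufficient finite test (Corollary~\ref{alln}). Part (ii) comes from a classification that holds for all K3 surfaces of Picard number one. An isomorphism of Hilbert schemes is \emph{natural} if it is induced by an isomorphism of the surfaces.

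\begin{maintheorem}[see Sec.~\ref{many}]\label{main3}
Let $(S,L)$ be a polarized K3 surface of any degree $d$ with $\pic(S)=\Z L$, let $S'$ be a projective K3 surface, and let $n>\sqrt{2d}$. There is a non-natural isomorphism $\hilb^n(S')\to\hilb^n(S)$ if and only if $d=2rs$ and $S'\cong M_S(r,L,s)$, where either
\begin{enumerate}
\item $r\ge2$ and $s=(n-1)rp^2\pm1$ for an integer $p\ge1$, or
\item $r=1$ and $s=(n-1)p^2+1$ for an integer $p\ge3$.
\end{enumerate}
\end{maintheorem}

In Picard number one, birationality of Hilbert schemes was settled by Meachan, Mongardi and Yoshioka \cite{MMY}, and isomorphisms for $n=2$ are studied in \cite{DM,Zu}. For general $n$, Cattaneo \cite{Ca} and Beri--Cattaneo \cite[Sec.~6]{BC} derive criteria from the nef cone computed by Bayer and Macr\`i \cite{BM}. These require one to examine a list of Pell equations that grows with $n$. We start from the same description of the nef cone. The new step is Lemma~\ref{key}, which produces a wall of a special shape whenever $n>\sqrt{2d}$. It gives the ``only if'' part of Theorem~\ref{main3}, which is its main content. Some of the listed isomorphisms were available before. Those with $p=1$, including the one in Theorem~\ref{main2}(i), also follow from a theorem of Yoshioka \cite[Sec.~3]{Y1}. Those with $r=1$ and $p\ge(n+3)/2$ are in \cite[Prop.~6.7]{Ca}.

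\section{Lattices and moduli spaces}

We work over $\C$, and all K3 surfaces are projective. This section collects the known results that we use.

\medskip
For a lattice $T$, put $\Disc T=T^\vee/T$. If $K$ is a primitive non-degenerate sublattice of a unimodular lattice, there is a canonical isomorphism $\Disc K\cong\Disc K^\perp$. It reverses the sign of the $\Q/\Z$-valued bilinear forms, and it commutes with isometries of the ambient lattice that preserve $K$.

If $\rho(S)=1$, the only Hodge isometries of the rational transcendental lattice of $S$ are $\pm\id$. Indeed, an isometry in odd dimension has an eigenvalue $\pm1$, and the eigenspace is a sub-Hodge structure of an irreducible one.

\medskip
The Mukai lattice $\tH(S,\Z)$ is the total cohomology of $S$, with quadratic form $(a,y,b)^2=y^2-2ab$. Let $\sigma$ span $\HH^{2,0}(S)$. For $B\in\HH^2(S,\Q)$, we write $\tH(S,B,\Z)$ for the same lattice with period $\exp(B)\sigma=(0,\sigma,(B,\sigma))$. The Brauer class of $B$ is the map $(B,-)$ from the transcendental lattice to $\Q/\Z$. Let $M_{S,B}(v)$ be the moduli space of twisted sheaves with Mukai vector $v$ that are stable for a generic polarization. We omit $B$ when it is zero.

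\begin{theorem}[{\cite[Thm.~3.19]{Y2}, see also \cite[Thm.~0.2]{HS}}]\label{yoshioka}
Let $v\in\tH(S,B,\Z)$ be primitive, isotropic, of type $(1,1)$ and of positive rank. Then $M_{S,B}(v)$ is a K3 surface whose second cohomology is Hodge isometric to $v^\perp/\Z v$.
\end{theorem}

\begin{proposition}[{\cite[Prop.~2.1]{MMY}}]\label{partners}
Let $\pic(S)=\Z L$ with $L^2=2rs$, and let $r,s,p,q>0$ satisfy $\gcd(pr,qs)=1$. Then $M_S(rp^2,pqL,sq^2)\cong M_S(r,L,s)$. This surface determines, and is determined by, the unordered pair $\{r,s\}$.
\end{proposition}

Now let $n\ge2$ and $v_n=(1,0,1-n)$. We identify $\HH^2(\hilb^n(S),\Z)=\HH^2(S,\Z)\oplus\Z\delta$ with $v_n^\perp$ by setting $\delta=-(1,0,n-1)$. If $L$ is ample on $S$, then on $\hilb^n(S)$ the class $L$ is nef but not ample, and $L-\epsilon\delta$ is ample for small $\epsilon>0$.

\begin{theorem}[{\cite[Thms.~1.3, 9.8, Cor.~9.9]{Ma}}]\label{torelli}
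A Hodge isometry
\[\HH^2(\hilb^n(S'),\Z)\to\HH^2(\hilb^n(S),\Z)\]
is induced by an isomorphism if and only if it extends to the Mukai lattices and takes some ample class to an ample class. If it extends, the two Hilbert schemes are birational.
\end{theorem}

\begin{theorem}[{\cite[Thm.~12.1]{BM}}]\label{nef}
The ample cone of $\hilb^n(S)$ is one of the chambers into which the positive cone is divided by the walls $a^\perp$, where $a\ne0$ runs through the $(1,1)$-classes in $\tH(S,\Z)$ with $a^2\ge-2$ and $|(a,v_n)|\le n-1$.
\end{theorem}

\section{Associated twisted K3 surfaces}

We recall the definition of $\tau$ from \cite{Ha,B1,B2}.

\medskip
Let $X$ be a smooth cubic fourfold. We reverse the sign of the intersection form on $\HH^4(X,\Z)$ and regard it as a Hodge structure of weight two. The square $h$ of the hyperplane class then has $h^2=-3$. A \emph{labelling} is a primitive rank two lattice $K\ni h$ of Hodge classes. Assume that its discriminant $d$ is divisible by $6$. Then $K$ is an orthogonal sum
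\[K=\Z h\oplus\Z h',\qquad (h')^2=-d/3.\]
Moreover, there is a lattice isometry $g$ of $\HH^4(X,\Z)$ with $g(h)=h$ and $g(h')=-h'$ \cite[Prop.~5.2.1]{Ha}. Put $T=K^\perp$.

\begin{definition}
A \emph{quasi-polarized twisted K3 surface} of degree $e$ and order $\ell$ is a triple $(S,L,\alpha)$, where $L$ is a primitive big and nef class of square $e$, and $\alpha$ is a surjective homomorphism from $L^\perp\subset\HH^2(S,\Z)$ to $\Z/\ell\Z$. It is \emph{associated} to $(X,K)$ if there is a Hodge isometry $T\cong\ker\alpha$.
\end{definition}

The Brauer class of $\alpha$ is the restriction of $\alpha/\ell$ to the transcendental lattice. For an associated triple, comparing discriminants gives $d=e\ell^2$. Their existence is the subject of \cite[Thm.~2]{B2}.

Fix an associated triple and an identification $T=\ker\alpha$. Write $H=\HH^2(S,\Z)$, and let $\sigma\in T_\C$ be the period of $S$. The triple $(\Stau,\Ltau,\alpha^\tau)$ is obtained by keeping the lattice data $(H,L,\alpha)$ and replacing $\sigma$ by $g(\sigma)$. It is again associated to $(X,K)$, through $g$. Two choices of $g$ differ by an isometry of $T$ acting trivially on $\Disc T$. Such an isometry extends to $H$ and preserves $L$ and $\alpha$, so the choice does not matter. For $\ell=1$ this is Hassett's involution, and then $\Ltau$ is ample whenever $L$ is \cite[Sec.~3]{B1}.

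\section{The involution in the twisted case}

We keep the notation of the previous section. Since $h/3\in K^\vee$, some $c\in\HH^4(X,\Z)$ has orthogonal projection $h/3$ to $K_\Q$. Then $h-3c$ lies in $T$. So we can choose
\[\xi\in T\quad\text{with}\quad\xi\equiv\pm h\pmod{3\HH^4(X,\Z)},\]
with either sign.

\begin{theorem}\label{twisted}
Let $B=\xi/3$ and $v=(3,\xi,\xi^2/6)\in\tH(S,B,\Z)$. Then $\Stau\cong M_{S,B}(v)$. There is a Hodge isometry $\HH^2(\Stau,\Z)\cong v^\perp/\Z v$ under which $\Ltau=(0,L,0)$ and $\alpha^\tau(a,y,b)=\alpha(y)$.
\end{theorem}

The idea is to recognize $\HH^2(\Stau,\Z)$ as the $3$-neighbour of $H$, in the sense of Kneser, determined by $\xi$. The use of twisted sheaves to realize such an isogeny follows Huybrechts \cite{Hu}.

\begin{proof}
The vector $\xi/3$ lies in $T^\vee$, and its class corresponds to $\pm h/3$ under
\begin{equation}\label{disc}
\Disc T\cong\Disc K=\langle h/3\rangle\oplus\langle 3h'/d\rangle\cong\Z/3\Z\oplus\Z/\tfrac d3\Z .
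\end{equation}
As $\xi\mp h$ is divisible by $3$, we have $\xi^2\equiv3\pmod 9$. Since $T\subset H$ is even, $\xi^2/6$ is an integer, and
\begin{equation}\label{square}
\xi^2/6\equiv-1\pmod 3 .
\end{equation}
In particular $\xi\notin3H$.

Let $\gamma$ be the isometry of $H_\Q=T_\Q\oplus\Q L$ which equals $-g$ on $T$ and fixes $L$. By the definition of $\tau$, the map $\gamma^{-1}$ identifies $\HH^2(\Stau,\Z)$ with the lattice $H'=\gamma^{-1}(H)$, equipped with the original period $\sigma$. Under this identification, $\Ltau=L$ and $\alpha^\tau=\alpha\circ\gamma$.

By \eqref{disc}, $\gamma$ acts on $\Disc T$ as $-1$ on $\xi/3$ and as the identity on the orthogonal complement of $\xi/3$. For $y\in T^\vee$, the class of $y-(y,\xi)\xi/3$ belongs to this complement. Hence
\[\gamma^{-1}(y)\equiv y-2(y,\xi)\,\xi/3\equiv y+(y,\xi)\,\xi/3\pmod T .\]
The same congruence holds for $y\in H$, because $H\subset T^\vee\oplus\Q L$. Using $T\subset H'$ and $(T,\xi)\subset3\Z$, we obtain
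\begin{equation}\label{neighbour}
H'=\{\,y-a\xi/3\mid y\in H,\ a\in\Z,\ (y,\xi)+a\equiv0\ (\mathrm{mod}\ 3)\,\},
\end{equation}
and $\gamma(y-a\xi/3)\equiv y\pmod T$ for these elements.

The vector $v=3\exp(B)$ is primitive, isotropic and of type $(1,1)$ in $\tH(S,B,\Z)$. A vector $(a,y,b)$ lies in $v^\perp$ if and only if $(y,\xi)=3b+a\xi^2/6$, and then $(y-a\xi/3)^2=y^2-2ab$. So the map
\[v^\perp\to H_\Q,\qquad(a,y,b)\mapsto y-a\xi/3\]
respects the forms. Its kernel is $\Z v$, and its image is $H'$ by \eqref{square} and \eqref{neighbour}. It sends $\exp(B)\sigma$ to $\sigma$ and $(0,L,0)$ to $L$. For $y\in L^\perp$ we have $\alpha^\tau(y-a\xi/3)=\alpha(y)$, since $\alpha$ vanishes on $T$. This gives the asserted Hodge isometry. Theorem~\ref{yoshioka} and the global Torelli theorem now yield $\Stau\cong M_{S,B}(v)$.
\end{proof}

To complete the proof of Theorem~\ref{main1}, we express $\xi$ modulo $3$ in terms of $(S,L,\alpha)$.

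\begin{proposition}\label{twocases}\leavevmode
\begin{enumerate}
\item If $3\mid e$, then $\xi\equiv\pm L\pmod{3H}$ and $\Stau\cong M_S(3,L,e/6)$.
\item If $3\nmid e$, then $3\mid\ell$ and $(\xi,-)\equiv\pm\alpha\pmod3$ on $L^\perp$. If also $\rho(S)=1$, the untwisted surfaces $S$ and $\Stau$ are not derived equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Under \eqref{disc}, let a generator of $L^\perp/T\cong\Z/\ell\Z$ correspond to $i\cdot h/3+j\cdot3h'/d$. This element is killed by $\ell$, so $e\ell/3$ divides $j$, and therefore $3j^2/d\in(e/3)\Z\subset\Z$. Its square $-i^2/3-3j^2/d$ is an integer, so $3\mid i$. Thus $(\xi,L^\perp)\subset3\Z$. In the non-degenerate space $H/3H$, the orthogonal complement of the image of $L^\perp$ is spanned by $L$. Hence $\xi\equiv\pm L$.

After changing the sign of $\xi$, write $\xi=L+3c$ with $c\in H$. Multiplication by $\exp(-c)$ is a Hodge isometry from $\tH(S,B,\Z)$ to $\tH(S,L/3,\Z)=\tH(S,\Z)$. It takes $v$ to $3\exp(L/3)=(3,L,e/6)$, which proves the claim.

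(ii) We have $3\mid\ell$ because $3\mid e\ell^2$. The space $H/3H$ is spanned by $L$ and $L^\perp$. Modulo $3$, the functional $(\xi,-)$ is non-zero on $H$ and vanishes on $L$ and on $T$. It therefore induces a surjection $L^\perp/T\to\Z/3\Z$, which must be the reduction of $\pm\alpha$.

In particular, \eqref{neighbour} shows that $H'\cap T_\Q\ne H\cap T_\Q$. If $\rho(S)=1$, these are the transcendental lattices of $\Stau$ and $S$. A derived equivalence would give a Hodge isometry between them. This is impossible, since the only Hodge isometries of $T_\Q$ are $\pm\id$.
\end{proof}

\begin{example}
For $d=24$ and $(e,\ell)=(6,2)$ we find $\Stau\cong M_S(3,L,1)$, which is $S$ itself when $\rho(S)=1$. For $d=18$ and $(e,\ell)=(2,3)$, the partner of a very general double plane $S$ is a different double plane. It parametrizes rank three sheaves on $S$ twisted by the Brauer class of $\alpha$.
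\end{example}

\section{Isomorphisms of Hilbert schemes}

Except in Section~\ref{higher}, $(S,L)$ is now a polarized K3 surface with $\pic(S)=\Z L$. We write
\[L^2=d=2t,\qquad m=n-1\ge1,\qquad v=v_n .\]

\subsection{Walls}
Let $N\subset\tH(S,\Z)$ be the lattice of vectors $(x,yL,z)$, which we abbreviate to $a=(x,y,z)$. Then
\[a^2=2(ty^2-xz),\qquad(a,v)=mx-z.\]
The \emph{class} of $a$ is $[a]=(y,Z)$, where $Z=mx+z$. This identifies $N/\Z v$ with $\Z^2$. The number
\begin{equation}\label{Q}
Q(a)=(a,v)^2-2m\,a^2=Z^2-4mty^2
\end{equation}
depends only on $[a]$. We have $(L-\mu\delta,a)=2ty-\mu Z$. So for $[a]\neq0$, the hyperplane $a^\perp$ meets the open positive cone exactly when $Q(a)>0$, and it does so along the ray through $L-(2ty/Z)\delta$.

We call $u\in\Z^2$ a \emph{wall class} if $Q(u)>0$ and every lift $a\in N$ of $u$ has $a^2\ge-2$. By \eqref{Q}, the lifts of smallest square are those with $|(a,v)|\le m$. Thus wall classes give exactly the walls of Theorem~\ref{nef}. If $\|Z\|$ denotes the distance from $Z$ to $2m\Z$, then
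\begin{equation}\label{walltest}
u=(y,Z)\text{ is a wall class}\iff0<Q(u)\le\|Z\|^2+4m.
\end{equation}
If a multiple of $u$ is a wall class, then so is $u$. Note also that
\begin{equation}\label{extra}
Q(a)>0,\quad a^2\ge0,\quad|(a,v)|\le n\quad\Longrightarrow\quad[a]\text{ is a wall class}.
\end{equation}
Indeed, if $(a,v)=\pm n$, then $a\mp v$ has square $a^2-2$ and pairing $\pm(1-m)$ with $v$.

\medskip
A \emph{Hilbert--Chow vector} is a vector $w\in N$ with $w^2=0$ and $(w,v)=\pm1$. Its class is a wall class with $Q=1$. The basic example is $w_0=(0,0,1)$, whose wall is spanned by $L$. The lattice $U_w=\Z v+\Z w$ is unimodular, so $w^\perp/\Z w\cong U_w^\perp$ in $\tH(S,\Z)$. In particular, this Hodge structure depends only on $[w]$.

We call $w=(x,y,z)$ \emph{positive} if $y,Z>0$. Then $x$ and $z$ are coprime and positive, with $xz=ty^2$. Hence the positive Hilbert--Chow vectors are the vectors
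\begin{equation}\label{HC}
w=(rp^2,pq,sq^2),\qquad r,s,p,q>0,\quad rs=t,\quad sq^2-mrp^2=\pm1 .
\end{equation}
If one exists, then $mt$ is not a square, since $Z^2-4mty^2=1$. Let $C_w\subset\R^2$ be the open cone spanned by $[w_0]$ and $[w]$. We say that $w$ is \emph{adjacent} if it is positive and $C_w$ contains no wall class. This means that $w^\perp$ is the second boundary ray of the nef cone, so all adjacent vectors have the same class.

The next statement is a version of the criteria in \cite{MMY,Ca,BC}. We include a proof.

\begin{proposition}\label{criterion}
There is a non-natural isomorphism $\hilb^n(S')\to\hilb^n(S)$ if and only if $S'\cong M_S(r,L,s)$ for an adjacent vector $w$ as in \eqref{HC}. In that case, every primitive wall class is the class of a Hilbert--Chow vector.
\end{proposition}

\begin{proof}
An isomorphism gives a Hodge isometry $\phi\colon\tH(S',\Z)\to\tH(S,\Z)$ with $\phi(v_n)=\pm v$ that matches the nef cones. In particular $\pic(S')=\Z L'$ with $L'$ ample, and $\phi(L')$ is the primitive generator of a boundary ray of the nef cone.

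Suppose $\phi(L')=L$. Then $\phi(\delta')=\delta$, and the restriction of $\phi$ to $\HH^2(S',\Z)$ comes from an isomorphism $S'\to S$. Automorphisms of $\hilb^n(S)$ act faithfully on $\HH^2$ \cite[Prop.~10]{Be}, so the given isomorphism is natural.

For a non-natural isomorphism, $\phi(L')$ therefore spans the second boundary ray. It is orthogonal to the Hilbert--Chow vector $w=\pm\phi(0,0,1)$, which is adjacent for the right choice of sign. From $\HH^2(S',\Z)\cong w^\perp/\Z w$ and Proposition~\ref{partners} we get $S'\cong M_S(r,L,s)$.

Conversely, let $w$ be adjacent and $S'=M_S(w)$. Take a Hodge isometry $\HH^2(S',\Z)\cong U_w^\perp$, and extend it to a Hodge isometry $\phi$ of Mukai lattices by $v_n\mapsto v$ and $(0,0,1)\mapsto\pm w$. We may change the sign of $\phi$ on each of the two summands separately. Choose the first sign so that $\phi(L')$ spans the second boundary ray of the nef cone. Choose the second so that $\phi(L'-\epsilon\delta')$ is on the ample side of this ray. Theorem~\ref{torelli} gives an isomorphism, which is non-natural because $\phi(L')\ne L$.

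For the last claim, consider the isometry that is $-1$ on $U_w$ and $+1$ on $U_w^\perp$, and its analogue for $w_0$. Both send $v$ to $-v$, so they permute the walls and the Hilbert--Chow vectors. The projectivized positive cone is a hyperbolic line, on which they act as the reflections in the endpoints of the compact interval given by the nef cone. The translates of this interval cover the line, and no wall meets their interiors. So every wall is a translate of $w_0^\perp$ or of $w^\perp$.
\end{proof}

\begin{lemma}\label{qone}
A positive Hilbert--Chow vector $w=(rp^2,p,s)$ is adjacent, unless $r=1$ and $p\mid s+1$.
\end{lemma}

\begin{proof}
Every class has a lift of the form
\[a=(rpy,y,z)=\tfrac yp\,w+\tfrac{pz-sy}p\,w_0\]
with $y,z\in\Z$. If the class is in $C_w$, then $y\ge1$ and $pz-sy\ge1$. Now $a^2=-2ry(pz-sy)$ is at most $-4$, unless $r=y=pz-s=1$.
\end{proof}

\begin{lemma}\label{finite}
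Let $w$ be as in \eqref{HC} with $r>1$. Then $w$ is adjacent if and only if none of the classes $u_y=(y,\lceil2y\sqrt{mt}\,\rceil)$ with $0<y<pq$ is a wall class.
\end{lemma}

\begin{proof}
For $0<y<pq$, the class $u_y=(y,Z)$ satisfies $Z^2/y^2\ge4mt+1/y^2>4mt+1/(pq)^2$. So it lies in $C_w$, and the condition is necessary.

Assume that each of these $u_y$ has a lift $a_y$ with $a_y^2\le-4$, and put $a_0=0$. Dividing its first coordinate by $pq$ with remainder, we see that any class in $C_w$ has a lift
\[a=a_y+iw_0+jw,\qquad0\le y<pq,\quad i,j\ge0,\]
where $i,j\ge1$ if $y=0$. The vectors $a_y,w_0,w$ lie in the cone $\{x,z\ge0,\ xz\ge ty^2\}$. All pairings on this cone are non-positive, by the inequality of arithmetic and geometric means. So $a^2\le-4$ if $y>0$. If $y=0$, then $a^2=-2ijrp^2\le-4$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{many}
The main step is to find a wall class with a small lift whose first coordinate is divisible by the second.

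\begin{lemma}\label{key}
Suppose that $n^2>4t$ and that $mt$ is not a square. Then there are integers $x,y\ge1$ and $z$ such that $a=(xy,y,z)$ satisfies
\[Q(a)>0,\qquad a^2\ge0,\qquad|(a,v)|\le n.\]
\end{lemma}

\begin{proof}
Choose $x\ge1$ with $x(x-1)\le t/m\le x(x+1)$, and put $c=mx^2-t$. Then $0<|c|\le mx$. If $|c|\le n$, take $a=(x^2,x,t)$, for which $a^2=0$ and $(a,v)=c$.

Assume that $|c|\ge n+1$, and set
\[J=x-1,\qquad y=\lfloor nx/|c|\rfloor,\qquad z=\lfloor ty/x\rfloor,\qquad j=ty-xz.\]
Then $1\le y\le J$ and $0\le j\le J$. For $a=(xy,y,z)$ we compute
\[a^2=2yj\ge0,\qquad(a,v)=\frac{cy+j}x=\Bigl\lceil\frac{cy}x\Bigr\rceil,\qquad x^2Q(a)=(cy-j)^2-4tyj.\]
Since $|cy/x|\le n$, we have $|(a,v)|\le n$. As $4t<n^2$, the inequality $Q(a)>0$ will follow from
\begin{equation}\label{goal}
|c|\,y-n\sqrt{yJ}\ge J.
\end{equation}
For $y=J$, this is the assumption $|c|\ge n+1$.

Let $y<J$, so that $J\ge2$ and $x\ge3$. From $n^2>4t\ge4(n-1)xJ$ we get $n\ge4xJ-1\ge12J-1$. The definition of $y$ gives $|c|(y+1)\ge nx+1$, and hence
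\[|c|\,y-n\sqrt{yJ}\ \ge\ \frac y{y+1}\,(1+nP),\qquad P=\bigl(\sqrt J-\sqrt y\bigr)\Bigl(\sqrt J-\frac1{\sqrt y}\Bigr).\]
If $J=2$, then $P=(\sqrt2-1)^2>1/6$. If $J\ge3$, then $P\ge(\sqrt J-1)/(2\sqrt J)>1/6$. So the left side exceeds $(n+6)/12>J$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $s=mrp^2\pm1$. The exception in Lemma~\ref{qone} occurs precisely when $r=1$ and either the sign is negative or $p\le2$. So in cases (i) and (ii) of the theorem, the vector $(rp^2,p,s)$ is adjacent, and Proposition~\ref{criterion} provides the isomorphism. This direction holds for all $n\ge2$.

Conversely, assume that $n^2>4t$, so that $m\ge2$, and that there is a non-natural isomorphism. By Proposition~\ref{criterion}, $S'\cong M_S(w)$ for an adjacent vector $w$. In particular $mt$ is not a square.

We claim that there is a positive Hilbert--Chow vector of the form $a=(xy,y,z)$. If $m=2$, then $t=1$ and we take $a=(1,1,1)$. If $m\ge3$, take the vector from Lemma~\ref{key} and divide it by $\gcd(y,z)$, which preserves its shape and the three inequalities. Then $[a]=(y,mxy+z)$ is primitive, and it is a wall class by \eqref{extra}. By Proposition~\ref{criterion}, it is the class of a Hilbert--Chow vector. So $Q(a)=1$ and $(a,v)\equiv\pm1\pmod{2m}$. Since $|(a,v)|\le m+1<2m-1$, it follows that $(a,v)=\pm1$ and $a^2=0$. Finally $xz=ty>0$, so $a$ is positive. This proves the claim.

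Write $a=(rp^2,pq,sq^2)$ as in \eqref{HC}. By the claim, $q$ divides $rp$. But $q$ is coprime to $rp$, so $q=1$ and $s=mrp^2\pm1$.

Suppose that $r=1$ and $p\mid s+1$. Then $b=(a+w_0)/p=(p,1,(s+1)/p)$ has $b^2=-2$ and $|(b,v)|\le2\le m$. Its class is a primitive wall class with $Q(b)\ge4m$, which contradicts Proposition~\ref{criterion}.

So we are in case (i) or (ii), and $a$ is adjacent by Lemma~\ref{qone}. Hence $[a]=[w]$, and $S'\cong M_S(a)\cong M_S(r,L,s)$.
\end{proof}

Taking $S'=S\cong M_S(1,L,t)$ and using Proposition~\ref{partners}, we obtain the following.

\begin{corollary}
For $n>\sqrt{2d}$, the variety $\hilb^n(S)$ has a non-natural automorphism if and only if $d=2(n-1)p^2+2$ for some $p\ge3$.\qed
\end{corollary}

\subsection{Proof of Theorem \ref{main2}}\label{pair}
Let $d=6k$ be admissible. Then $t=3k$, where $k\equiv1\pmod3$ and $k\ge7$. We have $\Stau\cong M_S(3,L,k)$, which is not isomorphic to $S$. By Propositions~\ref{partners} and~\ref{criterion}, $\hilb^n(S)\cong\hilb^n(\Stau)$ if and only if there is an adjacent vector with $\{r,s\}=\{3,k\}$. Lemma~\ref{finite} turns this into a test for all $n$.

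\begin{corollary}\label{alln}
Let $n\ge2$. Then $\hilb^n(S)\cong\hilb^n(\Stau)$ if and only if one of the equations
\[kq^2-3(n-1)p^2=1,\qquad3q^2-k(n-1)p^2=\pm1\]
has a solution in positive integers with the following property: for each integer $0<y<pq$, there are integers $x,z$ such that
\[(n-1)x+z=\bigl\lceil y\sqrt{2d(n-1)}\,\bigr\rceil\quad\text{and}\quad xz\ge3ky^2+2.\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main2}\textup{(i)} and \textup{(ii)}]
For $n=(d+12)/18$ we have $k=3m+1$. So $(3,1,k)$ is a Hilbert--Chow vector, and it is adjacent by Lemma~\ref{qone}.

Suppose that the Hilbert schemes are isomorphic for some $n\ge(d+12)/18$. Then $t\le9m+3\le12m$. Put $a=(x,1,\lceil t/x\rceil)$, where $x=1$ if $t\le2m$, $x=2$ if $2m<t\le6m$, and $x=3$ otherwise. Then $|(a,v)|\le m$, and $a^2\in\{0,-2\}$ because $3\mid t$. As $mt$ is not a square, $Q(a)>0$. So $[a]$ is a primitive wall class, and $Q(a)=1$ by Proposition~\ref{criterion}. This forces $a^2=0$ and $(a,v)=\pm1$.

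Among classes with $Q=1$ and $y,Z>0$, the ratio $y/Z$ increases with $y$. Hence $a=(x,1,t/x)$ is adjacent, and $\{x,t/x\}=\{3,k\}$. It follows that $x=3$ and $k=3m\pm1$. The sign is positive since $k\equiv1\pmod 3$, so $n=(d+12)/18$. This proves (i).

For (ii), apply Theorem~\ref{main3} with $\{r,s\}=\{3,k\}$. Since $s\ge mr-1>r$, we must have $r=3$. The condition then reads $k=3mp^2+1$, that is, $d=18(n-1)p^2+6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}\textup{(iii)}]
Here $m=2$ and $Q=Z^2-24ky^2$. By \eqref{Q}, wall classes have $Q\in\{1,4,8,9,12\}$. Reduction modulo $3$ fixes the signs in \eqref{HC}, leaving the equations $kq^2-6p^2=1$ and $3q^2-2kp^2=1$.

A solution of the second equation has $q$ odd, so $(p,6q)$ is a wall class with $Q=12$ by \eqref{walltest}. It is not a multiple of a class with $Q=1$, so there is no isomorphism by Proposition~\ref{criterion}. Thus an isomorphism forces the first equation to be solvable.

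Conversely, take a positive solution of $kq^2-6p^2=1$ with $p$ minimal. Put $w=(3p^2,pq,kq^2)$ and $\eta=q\sqrt k+p\sqrt6$. Then $\eta^2$ is the smallest unit greater than $1$ of norm one in $\Z[\sqrt{6k}]$. Indeed, a smaller such unit $\beta$ would give a solution $\eta/\beta=q'\sqrt k+p'\sqrt6$ with $|p'|<p$, and $p'=0$ is impossible because $k>1$.

Suppose that $(y,Z)\in C_w$ is a primitive wall class. Then
\[\beta=(Z+2y\sqrt{6k})/\sqrt Q\]
satisfies $1<\beta<\eta^2$. The value $Q=8$ is impossible modulo $3$, and $Q=9$ forces $3\mid\gcd(y,Z)$. If $Q$ is $1$ or $4$, then $\beta$ is a unit of norm one in $\Z[\sqrt{6k}]$, a contradiction. If $Q=12$, then $Z=6Z'$, and $\beta^2=6Z'^2-1+2Z'y\sqrt{6k}$ is a unit of norm one strictly between $1$ and $\eta^4$. So $\beta^2=\eta^2$, which gives $6Z'^2-1=12p^2+1$. This is impossible modulo $3$. Hence $w$ is adjacent.
\end{proof}

The final assertion of Theorem~\ref{main2} follows from the next proposition.

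\begin{proposition}\label{sharp}
For $i\ge1$, let
\[m=36i^2+6i+1,\qquad\kappa=12i+1,\qquad j=3i+1,\qquad t=mj^2+\kappa j+1,\]
and put $n=m+1$ and $d=2t$. Then $d$ is admissible and divisible by $6$, and $\hilb^n(S)\cong\hilb^n(\Stau)$. However, $n-1$ does not divide $(d-6)/2$, and $n^2/d\to2$ as $i\to\infty$.
\end{proposition}

\begin{proof}
We have $t=A^2+Aj+j^2$ with $A=6ij+1$ coprime to $j$. So $t$ is not divisible by $9$ or by any prime congruent to $2$ modulo $3$. Since $A\equiv j\equiv1\pmod3$, it is divisible by $3$. From $\kappa j=m+9i$ we get $t-3\equiv9i-2\not\equiv0\pmod m$. The limit follows from $t\sim mj^2\sim m^2/4$.

Put $M=2mj+\kappa$. As $4m=\kappa^2+3$, we have $4mt=M^2+3$. Hence $q=M/3$ is an integer and $3q^2-4mk=-1$. This is a solution of \eqref{HC} with $(r,s,p)=(k,3,2)$.

We check the condition of Lemma~\ref{finite} using \eqref{walltest}. For $0<y<2q$ we have
\[u_y=(y,My+1),\qquad Q(u_y)=1+3y(2q-y).\]
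Both $Q(u_y)$ and $\|My+1\|$ are invariant under $y\mapsto2q-y$, because $2qM+2=8mk$. So we may assume $y\le q$. Note that
\[Q(u_y)=(\kappa y+1)^2+4my(j-y),\qquad\|My+1\|\le\min(m,\kappa y+1).\]
For $y<j$, this gives $Q(u_y)>\|My+1\|^2+4m$, since $j\ge4$. For $j\le y\le q$, we have $Q(u_y)\ge Q(u_j)=(\kappa j+1)^2>m^2+4m$. So none of the $u_y$ is a wall class.
\end{proof}

\begin{example}
For $d=42$, the Hilbert schemes are isomorphic exactly for $n=2$ and $n=3$, by \cite[Thm.~2]{B1} and Theorem~\ref{main2}(i). For $d=438$, the Hilbert squares are not even birational \cite[Sec.~4.1]{B1}, but $\hilb^{25}(S)\cong\hilb^{25}(\Stau)$. The first case of Proposition~\ref{sharp} is $(d,n)=(1482,44)$. For this $d$, the only $n\ge55$ with isomorphic Hilbert schemes is $n=83$.
\end{example}

\begin{remark}
For every $q$ prime to $3$, the number $m=(kq^2-1)/3$ gives a solution of \eqref{HC} with $(r,s,p)=(3,k,1)$. By \cite[Thm.~2.2]{MMY}, $\hilb^n(S)$ and $\hilb^n(\Stau)$ are therefore birational for infinitely many $n$. In view of Theorem~\ref{main2}(i), the equivalence of birationality and isomorphism in \cite[Thm.~2]{B1} thus fails, for each $d$, for infinitely many $n$.
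\end{remark}

\subsection{Higher Picard number}\label{higher}
We continue to assume that $d$ is admissible and divisible by $6$.

\begin{proposition}\label{open}
Let $n\ge2$ be such that $\hilb^n(S)\cong\hilb^n(\Stau)$ when $\rho(S)=1$. Then the two Hilbert schemes are birational for every $(S,L)\in\mM_d$. They are isomorphic if there is no $D\in\pic(S)$ with
\[0<(D,L)^2-d\,D^2\le d(n+3)/2.\]
\end{proposition}

This condition removes finitely many Noether--Lefschetz divisors from $\mM_d$.

\begin{proof}
Using markings, we regard all the Mukai lattices as one lattice containing $L$, $N$ and $T=N^\perp$. The surfaces $S$ and $\Stau$ have periods $\sigma$ and $g(\sigma)$ in $T_\C$. Let $A\subset\R L\oplus\R\delta$ be the ample cone in Picard number one, which depends only on $d$ and $n$.

An isomorphism for one surface of Picard number one gives an isometry $\phi$ of the Mukai lattice that preserves $\pm v$, $T$ and $A$. The composite $\phi\circ g$ is a Hodge isometry of the transcendental lattice $T$ of that surface, so it is $\pm\id_T$. Consequently $\phi$ is a Hodge isometry $\tH(\Stau,\Z)\to\tH(S,\Z)$ for every $(S,L)$. Birationality follows from Theorem~\ref{torelli}.

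Suppose that a wall $a^\perp$ of $\hilb^n(S)$ meets $A$, where $a=(x,D,z)$ is as in Theorem~\ref{nef}. The projection of $a$ to $v^\perp$ is $a_1+a_2$, with $a_1\in\Q L\oplus\Q\delta$ and $a_2=D-(D,L)L/d$. The vector $a_1$ is orthogonal to a class in $A$, so $a_1^2\le0$. The vector $a_2$ is non-zero, because no wall defined by a vector in $N$ meets $A$. By the Hodge index theorem,
\[0>a_2^2\ge a^2-\frac{(a,v)^2}{2m}\ge-\frac{n+3}2 .\]
Since $-d\,a_2^2=(D,L)^2-dD^2$, this contradicts the hypothesis.

So no wall of $\hilb^n(S)$ meets $A$. Applying $\phi^{-1}$, we get the same for $\hilb^n(\Stau)$. For small $\epsilon>0$, the class $L-\epsilon\delta\in A$ is ample on both varieties. Hence all classes in $A$ are ample on both, and $\phi$ is induced by an isomorphism by Theorem~\ref{torelli}.
\end{proof}

\end{document}
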